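\documentclass{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pen}{pen}
\newcommand{\Fz}{\mathcal F^{(0)}}
\newcommand{\MM}{\mathrm{MM}}

\title{Covariation without a common clock:\\ identification, minimax rates and limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two continuous semimartingales are observed with noise at nonsynchronous and possibly endogenous times. The times themselves are unknown: we only see the order of the prices within each asset. We show that the covariation can still be estimated. In continuous time it is a function of the two paths taken up to separate time changes, which yields the converse of Knight's theorem. From about $n$ noisy prices, the minimax rate is logarithmic if the trading intensities are unrestricted, and is exactly $n^{-\alpha/(4+4\alpha)}$ if their ratio is H\"older continuous of order $\alpha\in(0,1)$. One max--min version of the pre-averaged Hayashi--Yoshida estimator attains the latter rate for every $\alpha$. If the intensities are H\"older continuous and the correlation does not vanish, the rate $n^{-1/4}$ is restored. We then prove a feasible central limit theorem whose variance comes arbitrarily close to the efficiency bound for data with exact time stamps and Gaussian noise.
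\end{abstract}

\section{Introduction}

Estimating the covariation of two assets from high frequency data involves two well-known obstacles. The assets are traded at different times, and the prices contain microstructure noise. \citet{HY05} removed the first obstacle by summing the products of all returns whose observation intervals overlap. \citet{CKP10} combined this idea with pre-averaging to remove the second. Central limit theorems at the optimal rate $n^{-1/4}$ were proved for that estimator by \citet{CPV13} and, for a modified version under random sampling, by \citet{K14}, whose paper is our starting point. More general endogenous times were treated in \cite{K17a}. \citet{BHMR14} found the efficiency bound under Gaussian noise and an estimator attaining it; see \cite{AB15} for stochastic volatility.

All of these methods need to know which returns of one asset are simultaneous with which returns of the other. This is a serious assumption. Time stamps from different sources may be inaccurate, and one asset may follow the other with a delay that changes during the day. Either effect biases the estimated covariation towards zero, so the Epps effect \cite{E79} returns. Existing theory covers special cases. A constant delay is estimated by \citet{HRY13}, and for point processes by \citet{SHK26}. Asymptotically small delays are studied in \cite{K17b,K21}, and robustness to small errors in the stamps in \cite{AFX10,MZC19}. General alignments are fitted in practice by dynamic time warping and related methods \cite{SC78,SZ05}, but we know of no consistency theorem for the covariation obtained in this way. It is not even clear that the covariation is identified, because a flexible alignment makes independent paths look correlated.

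In this paper we discard the time stamps altogether. The results therefore apply to any distortion of the clocks that preserves the order of trades within each asset. We answer three questions.

The first is identification. Knight's theorem \cite{Kn71} says that orthogonal continuous local martingales become independent Brownian motions when each is run on its own intrinsic clock. We show that for \emph{any} pair of continuous local martingales these two Brownian motions determine the covariation (Theorem \ref{thm:id}). In particular the converse of Knight's theorem holds. We have not found either statement in the literature.

The second is the price of not knowing the times. We construct an estimator that is uniformly consistent with no continuity assumption on the volatilities, the correlation or the trading intensities, and for sampling at general stopping times. Its rate is logarithmic, and no estimator has a polynomial rate. When the ratio of the intensities is $\alpha$-H\"older, the same estimator attains the exact minimax rate $n^{-\alpha/(4+4\alpha)}$ (Theorem \ref{thm:rate}).

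The third is when this price disappears. If the correlation does not vanish, the prices can synchronize themselves. We obtain asymptotic mixed normality at the rate $n^{-1/4}$, with a variance that approaches the bound of \cite{BHMR14} (Theorem \ref{thm:clt}).

The first two results rest on one observation. A Hayashi--Yoshida sum over a set of pairs is centered at the covariation as soon as the set \emph{contains} the overlapping pairs. The true alignment is thus one whose sum is not changed by adding another alignment, and this leads to a max--min estimator. The comparison principle is in the spirit of \citet{B06} and \citet{GL11}. The approximation of a general alignment uses the familiar fact that a Lipschitz function is nearly affine at most scales (cf.\ \cite{D85}). The lower bound follows the method of \citet{ACHZ08}, which studies the intersections of two independent random paths. For the third result we use a local, sequential form of the contrast of \cite{HRY13}, together with flat-top weights as in \cite{V16} and the spectral weights of \cite{BHMR14}.

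Some points remain open. In the unrestricted class our upper and lower bounds have different powers of $\log n$. A similar gap occurs in the path detection problem of \cite{ACHZ08,CZ18}. We do not give a fast algorithm for the max--min estimator, and we do not treat the endogenous noise component of \cite{K14}.

Section \ref{sec:set} describes the model and the estimators, and Section \ref{sec:main} states the results. Section \ref{sec:oracle} derives the identification theorem and the upper bounds from an oracle inequality. Section \ref{sec:topics} discusses examples. The remaining proofs occupy Sections \ref{sec:pforacle}--\ref{sec:pfclt}.

\section{The setting}\label{sec:set}

Let $\mathcal B^{(0)}=(\Omega^{(0)},\Fz,(\Fz_t)_{t\ge0},P^{(0)})$ be a stochastic basis with the usual conditions. On it, let $Z=(X,Y)^*$ be a continuous It\^o semimartingale with drift $\mu_t$ and spot covariance matrix $c_t$. An asterisk denotes the transpose. The target is $[X,Y]_1=\int_0^1c^{12}_t\,dt$.

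The sampling times $0=S^0<S^1<\cdots$ and $0=T^0<T^1<\cdots$ are stopping times which increase to infinity and depend on a parameter $n$. Put $N^X_t=\#\{i\ge0:S^i\le t\}$ and $N^Y_t=\#\{j\ge0:T^j\le t\}$. The data are the two sequences
\[
\mathsf X_i=X_{S^i}+\epsilon^X_i\quad(0\le i<N^X_1),\qquad \mathsf Y_j=Y_{T^j}+\epsilon^Y_j\quad(0\le j<N^Y_1),
\]
where the noise is defined on an extension of $\mathcal B^{(0)}$. \emph{The times $S^i$ and $T^j$ are not observed.} Throughout, $L\ge4$ is a constant. The letter $C$ denotes constants that may depend on $L$ and on other fixed parameters.

\subsection{The max--min estimator}

Let $k_n=\lceil\sqrt n\rceil$. Let $\overline{\mathsf X}_k$ be the mean of $\mathsf X_i$ over the block $kk_n\le i<(k+1)k_n$, and define $\overline{\mathsf Y}_l$ likewise. The pre-averaged returns are
\begin{equation}\label{eq:xy}
x_k=\overline{\mathsf X}_k-\overline{\mathsf X}_{k-1},\qquad y_l=\overline{\mathsf Y}_l-\overline{\mathsf Y}_{l-1},\qquad k,l\in\mathbb N=\{1,2,\dots\}.
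\end{equation}
They are set to zero if a block is incomplete. For a finite set $A\subset\mathbb N^2$ write $\mathcal C(A)=\sum_{(k,l)\in A}x_ky_l$. With time stamps, we could take for $A$ the pairs whose windows overlap and obtain a pre-averaged Hayashi--Yoshida estimator. Without them we compare many candidate sets.

Fix a resolution $\delta\in(0,1/4]$ and let $\nu=\lceil\log_2(1/\delta)\rceil$. A \emph{scale} is a power of $2^{\lceil2\log_2\nu\rceil}$, the power $1$ included, which does not exceed $\delta^{-1/2}$. The \emph{cell} of scale $s$ with index $(p,q)\in\mathbb N^2$ is $\{(k,l):\lceil k/s\rceil=p,\ \lceil l/s\rceil=q\}$. An \emph{$(s,J)$-set} is a finite union of such cells, with at most $J$ indices in each row and each column. Distances in the plane are taken in the maximum norm.

A \emph{code} $a=(s,J,b,\pi)$ consists of a scale $s$, integers $1\le J\le\nu$ and $b\ge1$, and points $\pi_0,\dots,\pi_m\in\mathbb Z^2$. Take all $(p,q)\in\mathbb N^2$ within distance $b$ of the polygonal line through these points. Delete every row and column containing more than $J$ of them. The cells of scale $s$ with the remaining indices form an $(s,J)$-set $A(a)$. Put $\iota(z)=1+2\log(1+|z|)$ for integers, add it over the coordinates for vectors, and set
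\[
|a|=\iota(\log_2s)+\iota(J)+\iota(b)+\iota(m)+\sum_{i=0}^m\iota(\pi_i-2\pi_{i-1}+\pi_{i-2}),\qquad\pi_{-1}=\pi_{-2}=0.
\]
Since $\sum_{z\in\mathbb Z}e^{-\iota(z)}<1$, we have $\sum_ae^{-|a|}\le1$.

\begin{Def}[Max--min Hayashi--Yoshida estimator]
For $\Lambda>0$ let $\pen(a)=\Lambda J\sqrt{s\delta(|a|+\nu)}$ and
\[
\MM_{\delta,\Lambda}(x,y)=\sup_a\inf_{a'}\big\{\mathcal C(A(a)\cup A(a'))-\pen(a)+\pen(a')\big\}.
\]
We write $\widehat C_n$ for this quantity when $x,y$ are given by \eqref{eq:xy} and $\delta=n^{-1/2}$.
\end{Def}

\subsection{The self-synchronized estimator}\label{sec:ss}

The second estimator depends on $L$ and on a parameter $\theta>0$. Put
\begin{gather*}
\ell=\log n,\qquad k'=\lceil\sqrt n/\ell\rceil,\qquad K=\lceil\ell^7\rceil,\qquad D=\lceil\ell\rceil,\\
\kappa_n=\lceil\theta\sqrt n\rceil,\qquad R_0=\lceil4L^4\rceil,\qquad R=\lceil\theta^{-2}\rceil+2.
\end{gather*}

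\emph{Synchronization.} Define $x'_k,y'_l$ by \eqref{eq:xy} with blocks of length $k'$, and let $u_0=0$. At stage $m=1,2,\dots$ consider the lines $p(k)=u+w(k/K-m+1)$, where $u,w$ are integers with $|u-u_{m-1}|\le\ell$ and $K/(2L^2)\le w\le2L^2K$. Each line has a band
\[
\mathcal D_m(p)=\{(k,l)\in\mathbb N^2:(m-1)K<k\le mK,\ |l-p(k)|\le\log\ell\}.
\]
Let $p_m$ maximize $|\sum_{\mathcal D_m(p)}x'_ky'_l|$, with a fixed rule for ties, and put $u_m=p_m(mK)$. We stop at the first stage that needs an incomplete block. The fitted lines are extrapolated forward:
\[
j_k=\lfloor k'p_m(k\kappa_n/k')\rfloor\qquad\text{if }(m+R_0)Kk'\le k\kappa_n<(m+R_0+1)Kk'.
\]
Let $\overline z_k$ be the column vector formed by the mean of $\mathsf X_i$ over $k\kappa_n\le i<(k+1)\kappa_n$ and the mean of $\mathsf Y_j$ over $j_k\le j<j_{k+1}$. Put $z_k=\overline z_k-\overline z_{k-1}$.

\emph{Weights.} Let $\mathsf E=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A family of symmetric $2\times2$ matrices $W(r)=W(-r)$, $|r|\le R$, is \emph{admissible} if $W(r)=\mathsf E$ for $|r|\le2$. For a pair $\Gamma=(\Gamma_0,\Gamma_1)$ of symmetric matrices put
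\[
v(W,\Gamma)=\frac1\pi\int_{-\pi}^\pi\tr\Big[\Big\{\sum_{|r|\le R}W(r)\cos(r\xi)\,(\Gamma_0+2\Gamma_1\cos\xi)\Big\}^2\Big]d\xi .
\]
We are interested in pairs of the form
\begin{equation}\label{eq:Gamma}
\Gamma_0=\tfrac23\Delta c+2\Delta^{-1}\Upsilon^2,\qquad\Gamma_1=\tfrac16\Delta c-\Delta^{-1}\Upsilon^2,
\end{equation}
where $\Delta\in[\theta/L,\theta L]$, $c$ is symmetric with eigenvalues in $[1/L,L]$, and $\Upsilon$ is diagonal with entries in $[1/L,L]$. These pairs form a compact set, on which $\Gamma_0+2\Gamma_1\cos\xi$ is positive definite. There $v(\cdot,\Gamma)$ is strictly convex, so it has a unique admissible minimizer $W_\Gamma$, which is continuous in $\Gamma$. Extend $W_\Gamma$ and $v(\Gamma)=v(W_\Gamma,\Gamma)$ to bounded continuous functions of all $\Gamma$, keeping $W_\Gamma$ admissible. Define $\widehat\Gamma_k$ by
\[
\widehat\Gamma_{k,r}=\frac{\sqrt n}{2D}\sum_{p=k-3D}^{k-2D-1}(z_pz_{p+r}^*+z_{p+r}z_p^*),\qquad r=0,1.
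\]

\begin{Def}[Self-synchronized estimator]
Summing over those $k\ge2K$ for which all the terms can be computed, we set
\[
\widehat C^\theta_n=\sum_k\sum_{|r|\le R}z_k^*\,W_{\widehat\Gamma_k}(r)\,z_{k+r},\qquad\widehat V_n^\theta=n^{-1/2}\sum_kv(\widehat\Gamma_k).
\]
\end{Def}

\section{Main results}\label{sec:main}

We begin in continuous time. For a continuous local martingale $M$ with $M_0=0$, let $\tau^M_u=\inf\{t:[M]_t>u\}$ and $\beta^M_u=M_{\tau^M_u}$. This is the Dambis--Dubins--Schwarz Brownian motion of $M$, stopped at $[M]_\infty$ (see \cite[Chapter V]{RY99}). It is unchanged by continuous reparametrizations of time, so it contains no information on the original clock.

\begin{thm}\label{thm:id}
There is a Borel function $F:C(\mathbb R_+)^2\to[-\infty,\infty]$ with the following property. If $M,M'$ are continuous local martingales on any stochastic basis, vanishing at $0$ and with $[M]_\infty+[M']_\infty<\infty$, then
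\[
[M,M']_\infty=F(\beta^M,\beta^{M'})\qquad\text{a.s.}
\]
\end{thm}

\begin{cor}[Converse of Knight's theorem]\label{cor:knight}
Let $M,M'$ be continuous local martingales vanishing at $0$, with $[M]_\infty=[M']_\infty=\infty$. Then $\beta^M$ and $\beta^{M'}$ are independent if and only if $[M,M']\equiv0$. More precisely, there is a Borel set $\mathcal N$ of full planar Wiener measure, not depending on $M,M'$, such that $\{(\beta^M,\beta^{M'})\in\mathcal N\}=\{[M,M']\equiv0\}$ up to a null set.
\end{cor}

For noisy discrete data we use the following conditions.
\begin{enumerate}
\item[{[A1]}] $|\mu_t|\le L$ and $\|c_t\|\le L$ for all $t$.
\item[{[A2]}] $N^X_1\le Ln$, and $S^{i+k_n}\wedge1-S^i\wedge1\le Ln^{-1/2}$ for all $i$. The same holds for $N^Y$ and $(T^j)$.
\item[{[N]}] Given $\Fz$, all the variables $\epsilon^X_i,\epsilon^Y_j$ are independent, and each satisfies $E[e^{u\epsilon}|\Fz]\le e^{Lu^2/2}$ for all real $u$.
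\item[{[H$_\alpha$]}] There is a random $C^1$ function $\varphi$ on $\mathbb R_+$ with $\varphi(0)=0$, $1/L\le\varphi'\le L$ and $|\varphi'(u)-\varphi'(v)|\le L|u-v|^\alpha$, such that $\sup_{t\le1}|N^Y_t-n\varphi(N^X_t/n)|\le L\sqrt n$.
\end{enumerate}
In [H$_\alpha$], $\varphi'$ is the ratio of the two trading intensities. Let $\mathcal P_n$ be the class of all models satisfying [A1], [A2] and [N]. Let $\mathcal P_n(\alpha)$ be the subclass that also satisfies [H$_\alpha$].

\begin{thm}\label{thm:rate}
Let $\alpha\in(0,1)$.

\noindent{\rm(a)} There is $\Lambda_0\ge1$, depending only on $L$, such that for $\Lambda\ge\Lambda_0$ and $n\ge16$,
\begin{align*}
\sup_{\mathcal P_n}P\big(|\widehat C_n-[X,Y]_1|>C\Lambda(\log n)^{-1/10}\big)&\le Cn^{-1/2},\\
\sup_{\mathcal P_n(\alpha)}P\big(|\widehat C_n-[X,Y]_1|>C\Lambda n^{-\alpha/(4+4\alpha)}\big)&\le Cn^{-1/2}.
\end{align*}
{\rm(b)} There is $c_0>0$ such that, for all large $n$ and every estimator $\widetilde C_n$,
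\begin{align*}
\sup_{\mathcal P_n}P\big(|\widetilde C_n-[X,Y]_1|\ge c_0(\log n)^{-1}\big)&\ge\tfrac14,\\
\sup_{\mathcal P_n(\alpha)}P\big(|\widetilde C_n-[X,Y]_1|\ge c_0n^{-\alpha/(4+4\alpha)}\big)&\ge\tfrac14.
\end{align*}
\end{thm}

The estimator $\widehat C_n$ does not use $\alpha$, so adaptation costs nothing. The models in the proof of (b) have deterministic sampling, Gaussian noise and a small correlation. Small correlation is indeed the source of the loss. To show this, we fix $Z$ and the noise laws and let $n\to\infty$.
\begin{enumerate}
\item[{[B1]}] $|\mu_t|\le L$, $c$ is continuous with eigenvalues in $[1/L,L]$, and $c^{12}_t\ne0$ for all $t\in[0,1]$.
\item[{[B2]}] There are adapted processes $\lambda^X,\lambda^Y$ with values in $[1/L,L]$, whose paths on $[0,2]$ are H\"older continuous of some fixed positive order, such that
\[
\sup_{0\le s<t\le2,\ t-s\le n^{-1/2}\ell^7}\Big|N^X_t-N^X_s-n\int_s^t\lambda^X_u\,du\Big|=o_p(\sqrt n/\ell),
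\]
and similarly for $Y$.
\item[{[B3]}] [N] holds. The sequences $(\epsilon^X_i)$ and $(\epsilon^Y_j)$ are each i.i.d.\ and independent of $\Fz$, with variances $\omega_X^2,\omega_Y^2\ge1/L$.
\end{enumerate}
Put $\Delta_t=\theta/\lambda^X_t$ and $\Upsilon_t=\diag(\omega_X^2/\lambda^X_t,\omega_Y^2/\lambda^Y_t)^{1/2}$. Let $\Gamma(t)$ be the pair \eqref{eq:Gamma} formed from $\Delta_t,c_t,\Upsilon_t$.

\begin{thm}\label{thm:clt}
Suppose that {\rm[B1]--[B3]} hold, and let $V_\theta=\int_0^1\Delta_t^{-1}v(\Gamma(t))\,dt$.

\noindent{\rm(a)} For every $\theta>0$ we have $\widehat V_n^\theta\to^pV_\theta>0$ and
\[
n^{1/4}\big(\widehat C^\theta_n-[X,Y]_1\big)\to\sqrt{V_\theta}\,\zeta\qquad\Fz\text{-stably in law},
\]
where $\zeta$ is standard normal and independent of $\Fz$.

\noindent{\rm(b)} With $\mathsf s_t=\Upsilon_t(\Upsilon_t^{-1}c_t\Upsilon_t^{-1})^{1/2}\Upsilon_t$, we have almost surely
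\[
\limsup_{\theta\to0}V_\theta\le V_*:=2\int_0^1\big(c^{11}_t\mathsf s^{22}_t+c^{22}_t\mathsf s^{11}_t+2c^{12}_t\mathsf s^{12}_t\big)dt.
\]
\end{thm}

\begin{rmk}
$V_*$ is the semiparametric Cram\'er--Rao bound of \cite{BHMR14}. It was derived there for Gaussian noise, deterministic volatility and deterministic, \emph{known} sampling times. We do not use that result in the proofs. By (a), the statistic $n^{1/4}(\widehat C_n^\theta-[X,Y]_1)/(\widehat V_n^\theta)^{1/2}$ is asymptotically standard normal. No predictability of the sampling times is assumed.
\end{rmk}

\section{An oracle inequality for the estimation error}\label{sec:oracle}

Theorems \ref{thm:id} and \ref{thm:rate}(a) are two cases of one inequality. We write $g\bullet M$ for the stochastic integral. The following condition involves $\delta$ and a constant $L'\ge1$.
\begin{enumerate}
\item[{[M]}] We have $x_k=(g_k\bullet M)_\infty+e_k+d_k$, where:

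(i) $M$ is a continuous local martingale on $\mathcal B^{(0)}$. The $g_k$ are nonnegative and predictable, with $\sum_kg_k\le1$, $\int g_k\,d[M]\le L'\delta$, and $g_k=0$ for $k>L'/\delta$. There are stopping times $\sigma_0\le\sigma_1\le\cdots$ such that $g_k$ vanishes outside $(\sigma_{k-1},\sigma_{k+1}]$.

(ii) $e_k=(\overline\epsilon_k-\overline\epsilon_{k-1})1_{\{k\le\overline k\}}$, where $\overline k\le L'/\delta$ is $\Fz$-measurable. Given $\Fz$, the $\overline\epsilon_k$ are independent and $E[e^{u\overline\epsilon_k}|\Fz]\le e^{L'\delta u^2/2}$.

(iii) With probability at least $1-L'\delta$, we have $\sum_p(\sum_{\lceil k/s\rceil=p}d_k)^2\le L's\delta\nu$ for every scale $s$.

The same holds for $y_l=(h_l\bullet M')_\infty+e'_l+d'_l$, and $(e_k)$, $(e'_l)$ are independent given $\Fz$.
\end{enumerate}
Put $q_{kl}=\int g_kh_l\,d[M,M']$ and $q(A)=\sum_{(k,l)\in A}q_{kl}$.

\begin{prop}\label{prop:oracle}
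Under {\rm[M]} there are $\Lambda_0$ and $C$, depending only on $L'$, such that for $\Lambda\ge\Lambda_0$, with probability at least $1-C\delta$,
\[
\big|\MM_{\delta,\Lambda}(x,y)-q(\mathbb N^2)\big|\le\inf_a\Big\{2\pen(a)+\sum_{(k,l)\notin A(a)}|q_{kl}|\Big\}.
\]
\end{prop}

The infimum is taken path by path, so the best code may be random. The next lemma shows that a good code always exists. Put $\varepsilon_\nu=\nu^{-1/9}\log\nu$.

\begin{lem}\label{lem:geo}
Let $\gamma$ be a continuous curve in $[0,L'/\delta]^2$ which starts at the origin and has nondecreasing coordinates. If $\delta$ is small enough in terms of $L'$, there is a code $a$ with $\pen(a)\le C\Lambda\varepsilon_\nu$ and the following property. The points of $\mathbb N^2\setminus A(a)$ within distance $1$ of $\gamma$ are covered by at most $C\varepsilon_\nu/\delta$ rows and columns of $\mathbb N^2$.
\end{lem}

These results are proved in Sections \ref{sec:pforacle} and \ref{sec:pfgeo}.

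\begin{proof}[Proof of Theorem \ref{thm:id}]
For $w,w'\in C(\mathbb R_+)$, let $x^\nu,y^\nu$ be their increments on the grid $2^{-\nu}\mathbb Z_+$. Define
\[
F(w,w')=\limsup_{\nu\to\infty}\MM_{2^{-\nu},\log\nu}(x^\nu,y^\nu).
\]
This is a Borel function because there are countably many codes.

By stopping, we may assume that both brackets are bounded by a constant $L$. Take $\delta=2^{-\nu}$, $\sigma_0=0$, $\sigma_k=\tau^M_{k\delta}$ and $g_k=1_{(\sigma_{k-1},\sigma_k]}$, and define $h_l$ from $M'$ in the same way. The increments of $\beta^M$ and $\beta^{M'}$ then satisfy [M] with $e=e'=d=d'=0$. Moreover $q(\mathbb N^2)=[M,M']_\infty$.

The array $q$ is supported within distance $1$ of the curve $t\mapsto([M]_t,[M']_t)/\delta$. By the Kunita--Watanabe inequality, the sum of $|q_{kl}|$ over any $m$ rows, or any $m$ columns, is at most $\sqrt{m\delta L}$. Hence for large $\nu$, Proposition \ref{prop:oracle} and Lemma \ref{lem:geo} bound the error by $C(\varepsilon_\nu\log\nu+\sqrt{\varepsilon_\nu})$ outside an event of probability $C2^{-\nu}$. The Borel--Cantelli lemma completes the proof.
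\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knight}]
Apply the theorem to $M$ stopped at $\tau^M_u$ and $M'$ stopped at $\tau^{M'}_v$. This gives
\begin{equation}\label{eq:rect}
F(\beta^M_{\cdot\wedge u},\beta^{M'}_{\cdot\wedge v})=[M,M']_{\tau^M_u\wedge\tau^{M'}_v}\qquad\text{a.s.}
\end{equation}
Let $\mathcal N$ be the set of $(w,w')$ with $F(w_{\cdot\wedge u},w'_{\cdot\wedge v})=0$ for all positive rationals $u,v$. Suppose that the right side of \eqref{eq:rect} vanishes for all such $u,v$. Letting $v\to\infty$ and using right continuity, we get $[M,M']_{\tau^M_u}=0$ for all $u\ge0$. Take $u=[M]_t$. Since $[M]$ is constant on $[t,\tau^M_u]$, so is $[M,M']$, and thus $[M,M']_t=0$. The reverse implication is clear from \eqref{eq:rect}, so the two events coincide.

Taking a planar Brownian motion for $(M,M')$ shows that $\mathcal N$ has full Wiener measure. Therefore independence implies $[M,M']\equiv0$. The other direction is Knight's theorem.
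\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(a)}]
We may assume that $n$ is large. Let $M,M'$ be the martingale parts of $X,Y$. Put
\begin{equation}\label{eq:g}
\phi_k(t)=k_n^{-1}\#\{i:kk_n\le i<(k+1)k_n,\ S^i\ge t\},\qquad g_k=(\phi_k-\phi_{k-1})1_{(0,1]},
\end{equation}
and define $h_l$ from $(T^j)$ in the same way. Let $\overline k$ be the index of the last complete block and $\overline\epsilon_k$ the block mean of the noise. For $k\le\overline k$ we have $x_k=\int g_k\,dX+\overline\epsilon_k-\overline\epsilon_{k-1}$. Conditions [M](i) and (ii) hold with $\sigma_k=S^{kk_n}\wedge1$.

For $k\le\overline k$, $d_k$ is a drift term of size at most $C\delta$. For $k>\overline k$ we have $d_k=-(g_k\bullet M)_\infty$, which vanishes if $k>\overline k+2$. The exponential martingale inequality gives $\max_k(g_k\bullet M)_\infty^2\le C\delta\nu$ with probability at least $1-C\delta$. Thus [M](iii) holds too.

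Since $\sum_kg_k=1-\phi_0$ on $(0,1]$, we have $|q(\mathbb N^2)-[X,Y]_1|\le C\delta$. The sum of $|q_{kl}|$ over one row or column is at most $C\delta$. If $q_{kl}\ne0$, then $(k,l)$ is within distance $1$ of $(N^X_t,N^Y_t)/k_n$ for some $t\le1$. These points lie on a monotone curve, so Proposition \ref{prop:oracle} and Lemma \ref{lem:geo} bound the error by $C\Lambda\varepsilon_\nu$. This proves the first assertion.

Now assume [H$_\alpha$], and put $f(x)=(n/k_n)\varphi(xk_n/n)$. If $q_{kl}\ne0$, then $k\le C/\delta$ and $|l-f(k)|\le C$. Also $|f'(x)-f'(x')|\le C(\delta|x-x'|)^\alpha$. Let $Q=\lceil\delta^{-\alpha/(1+\alpha)}\rceil$, so that $Q(Q\delta)^\alpha\le C$. Take the vertices $\pi_i=(iQ,\lfloor f(iQ)\rfloor)$ for $0\le i\le\lceil C/(Q\delta)\rceil$.

This polygon stays within distance $C$ of the graph of $f$, and its slopes lie in $[1/(2L),2L]$. Its second differences are bounded, except for one of size $O(Q)$. Take $s=1$, then $b$ a large constant, and then $J$ a larger one. No row or column is deleted, $A(a)$ contains the support of $q$, and $|a|\le C/(Q\delta)+C\nu$. Hence
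\[
\pen(a)\le C\Lambda(Q^{-1}+\delta\nu)^{1/2}\le C\Lambda n^{-\alpha/(4+4\alpha)}.\qedhere
\]
\end{proof}

\section{Some related topics for statistical application}\label{sec:topics}

\subsection{Random sampling}

Condition [H$_\alpha$] was used only path by path, so it may fail on an event whose probability is then added to the bound in Theorem \ref{thm:rate}(a). The same is true of [A2], with $L+2$ in place of $L$. Indeed, the first violation of [A2] occurs at a stopping time, after which we can replace the sampling times by a grid of mesh $1/n$.

Consider Cox sampling, $N^X_t=1+\Pi^X(n\int_0^t\lambda^X_s\,ds)$ and similarly for $Y$. Here the standard Poisson processes $\Pi^X,\Pi^Y$ are independent of $(Z,\lambda^X,\lambda^Y)$. Suppose that the intensities are $\alpha$-H\"older and take values in $[1/L,L]$. By Bernstein's inequality the supremum in [B2] is $O_p(n^{1/4}\ell^4)$. Also, [A2] and [H$_\alpha$] hold with probability as close to one as we wish if their constant is large enough. Here $\varphi$ maps $\int_0^t\lambda^X_s\,ds$ to $\int_0^t\lambda^Y_s\,ds$.

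For an endogenous example, let $\mu=0$ and record $X$ whenever it has moved by $n^{-1/2}$. On the clock $[X]$, the durations are i.i.d.\ with mean $1/n$ and exponential tails. So [B2] holds with $\lambda^X=c^{11}$, provided that $c^{11}$ is H\"older continuous with values in $[1/L,L]$.

\subsection{Time-varying lead--lag}

Suppose that the second price shown at time $t$ is $Y_{\vartheta(t)}$, where $\vartheta$ is an unknown increasing bijection of $[0,1]$. The two price sequences are then exactly of the form in Section \ref{sec:set}, so our theorems apply without a model for the delay $t-\vartheta(t)$. The alignment itself can also be recovered. By \eqref{eq:rect}, the two Brownian motions determine the image of the signed measure $d[M,M']$ under $t\mapsto([M]_t,[M']_t)$. They therefore determine the relation between the two clocks wherever the martingales are correlated. In the discrete model, Lemma \ref{lem:track} below recovers the alignment uniformly to within $o(\sqrt n)$ trades.

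\section{Proof of Proposition \ref{prop:oracle}}\label{sec:pforacle}

\begin{lem}\label{lem:dev}
Let $G_p,H_q$ be nonnegative predictable processes with $\sum_pG_p\le1$, $\sum_qH_q\le1$, $\int G_p\,d[M]\le v$ and $\int H_q\,d[M']\le v$. Put $\xi_p=G_p\bullet M$ and $\eta_q=H_q\bullet M'$. Let $(e_p)$ and $(e'_q)$ be independent given $\Fz$, with $E[\exp(\sum_pu_pe_p)|\Fz]\le\exp(v\sum_pu_p^2/2)$ and likewise for $e'$. Let $\mathcal D\subset\mathbb N^2$ be a nonrandom finite set with at most $J$ points in each row and column. Put
\[
\Xi=\sum_p\big(\sup_t\xi_{p,t}^2+e_p^2\big)+\sum_q\big(\sup_t\eta_{q,t}^2+e_q'^2\big),
\]
where $p,q$ run over the coordinates that occur in $\mathcal D$. Then for $w,z>0$,
\[
P\Big(\Big|\sum_{(p,q)\in\mathcal D}\big\{(\xi_{p,\infty}+e_p)(\eta_{q,\infty}+e'_q)-[\xi_p,\eta_q]_\infty\big\}\Big|>7J\sqrt{vwz},\ \Xi\le w\Big)\le8e^{-z}.
\]
\end{lem}

\begin{proof}
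By integration by parts, the sum equals
\[
\sum_{\mathcal D}(\xi_p\bullet\eta_q)_\infty+\sum_{\mathcal D}(\eta_q\bullet\xi_p)_\infty+\sum_{\mathcal D}\xi_{p,\infty}e'_q+\sum_{\mathcal D}e_p(\eta_{q,\infty}+e'_q).
\]
The first term is the terminal value of a continuous local martingale. By Jensen's inequality, its bracket is at most
\[
\sum_q\int H_q\Big(\sum_{p:(p,q)\in\mathcal D}\xi_p\Big)^2d[M']\le vJ^2\Xi.
\]
So the probability that $\Xi\le w$ and that this term exceeds $J\sqrt{2vwz}$ in modulus is at most $2e^{-z}$. The second term is symmetric to the first.

Given $\Fz$, the third term is linear in $e'$. Given $\Fz$ and $e'$, the fourth is linear in $e$. On $\{\Xi\le w\}$ their squared coefficients sum to at most $J^2w$ and $2J^2w$ respectively. The Chernoff bound gives the thresholds $J\sqrt{2vwz}$ and $2J\sqrt{vwz}$, each with probability $2e^{-z}$. Finally, $3\sqrt2+2<7$.
\end{proof}

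\begin{proof}[Proof of Proposition \ref{prop:oracle}]
Fix a scale $s$, and let $G_p$ be the sum of the $g_k$ with $\lceil k/s\rceil=p$. Sum $h_l$ and the noise terms over cells in the same way. The noise sums telescope to $\overline\epsilon_{ps\wedge\overline k}-\overline\epsilon_{(p-1)s\wedge\overline k}$. Hence Lemma \ref{lem:dev} applies with $v=4L's\delta$. Only the first $m\le C/(s\delta)$ indices give nonzero terms.

We first bound $\Xi$, summed over all indices. The martingale $\xi_p$ is zero up to $\sigma_{(p-1)s}$, is constant after $\sigma_{(p+1)s}$, and has bracket at most $v$. Thus
\[
E\big[\exp(\sup_t\xi_{p,t}^2/(4v))\,\big|\,\Fz_{\sigma_{(p-1)s}}\big]\le3.
\]
Multiply these bounds over even $p$ and over odd $p$ separately. Markov's inequality then gives $\sum_p\sup_t\xi_{p,t}^2\le C$ outside an event of probability $2e^{-1/(s\delta)}$. The sum of the squared noise terms is at most four times the sum of at most $m+1$ distinct variables $\overline\epsilon_k^2$, so it obeys the same bound. There are at most $\nu$ scales, and $s\delta\le\delta^{1/2}$. Hence there is an event $\Omega_0$ with $P(\Omega_0^c)\le C\delta$ on which $\Xi\le C$ at every scale and [M](iii) holds for $d$ and $d'$.

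A zero--one matrix with at most $J$ ones in each row and column has operator norm at most $J$. So on $\Omega_0$ the terms $d,d'$ change $\mathcal C(A)$ by at most $CJ\sqrt{s\delta\nu}$ for any $(s,J)$-set $A$. Lemma \ref{lem:dev} now gives a constant $\Lambda_1$ such that, for every nonrandom $(s,J)$-set $A$ and every $z\ge\nu$,
\begin{equation}\label{eq:dev}
P\big(\Omega_0\cap\{|\mathcal C(A)-q(A)|>\Lambda_1J\sqrt{s\delta z}\}\big)\le8e^{-z}.
\end{equation}

Take two codes $a,a'$, labelled so that $(s,J)\ge(s',J')$ in lexicographic order. Then $s'$ divides $s$, so $A(a')\setminus A(a)$ is an $(s',J')$-set. Also $J'^2s'\le J^2s$, because distinct scales differ by a factor of at least $\nu^2$. Apply \eqref{eq:dev} to $A(a)$ with $z=|a|+\nu$, and to $A(a')\setminus A(a)$ with $z=|a|+|a'|+\nu$. Sum over the codes, using $\sum_ae^{-|a|}\le1$. If $\Lambda\ge2\Lambda_1$, we find that with probability at least $1-C\delta$,
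\begin{equation}\label{eq:pair}
|(\mathcal C-q)(A(a)\cup A(a'))|\le\pen(a)+\pen(a')\qquad\text{for all }a,a'.
\end{equation}

On this event fix any code $a_0$, and let $r_0=\sum_{(k,l)\notin A(a_0)}|q_{kl}|$. For every $a$ we have $|q(A(a_0)\cup A(a))-q(\mathbb N^2)|\le r_0$. Choosing $a=a_0$ in the supremum that defines $\MM$, and using \eqref{eq:pair}, gives $\MM\ge q(\mathbb N^2)-r_0-2\pen(a_0)$. Choosing $a'=a_0$ in the infimum gives $\MM\le q(\mathbb N^2)+r_0+2\pen(a_0)$.
\end{proof}

\section{Proof of Lemma \ref{lem:geo}}\label{sec:pfgeo}

Parametrize $\gamma$ by the sum of its coordinates. Extend it monotonically to $[0,U]$, where $U$ is a power of two with $1/\delta\le U\le C/\delta$. Then $\gamma(u)=(f(u),u-f(u))$ with $0\le f'\le1$. Let $Q$ be the power of two in $[\nu^{4/9},2\nu^{4/9})$, and let $J=\lceil\nu^{1/9}\rceil$.

For a power of two $w\le U$, let $f_w$ interpolate $f$ linearly at the multiples of $w$. The derivatives $f_w'$ are conditional expectations of $f'$ with respect to nested partitions. Since $Q\le\nu^2$, the functions $f'_s-f'_{Qs}$ are orthogonal in $L^2[0,U]$ as $s$ runs over the scales, and their squared norms sum to at most $U$. There are at least $\nu/(C\log\nu)$ scales. Hence one of them satisfies
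\[
\int_0^U(f'_s-f'_{Qs})^2\,du\le CU\frac{\log\nu}\nu .
\]

Call a window $I=[(i-1)Qs,iQs]$ good if $\int_I|f'_s-f'_{Qs}|\le s$. A bad window contributes more than $|I|/Q^2$ to the above integral. So the bad windows have total length at most $CUQ^2\nu^{-1}\log\nu\le CU\varepsilon_\nu$. The lattice points within distance $1$ of the corresponding parts of $\gamma$ lie in at most $CU\varepsilon_\nu$ columns.

On a good window, $|f-f_{Qs}|\le|f-f_s|+|f_s-f_{Qs}|\le2s$. Let $\pi_i=\lfloor\gamma(iQs)/s\rfloor$ for $0\le i\le U/(Qs)$, with the integer part taken in each coordinate, and let $a=(s,J,5,\pi)$. Suppose that $(k,l)$ is within distance $1$ of $\gamma(u)$ with $u$ in a good window. Then $(\lceil k/s\rceil,\lceil l/s\rceil)$ is within distance $5$ of the polygon. Thus $(k,l)\in A(a)$ unless its cell was deleted.

There are at most $CU/s$ lattice points within distance $5$ of the polygon. So at most $CU/(sJ)$ rows and columns of cells are deleted. These make up at most $CU/J\le CU\varepsilon_\nu$ rows and columns of $\mathbb N^2$.

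Finally, the second differences of $\pi$ are $O(Q)$, so $|a|+\nu\le CU(\log Q)/(Qs)+C\nu$. Therefore
\[
\pen(a)\le C\Lambda J\big(Q^{-1}\log Q+\delta^{1/2}\nu\big)^{1/2}\le C\Lambda\varepsilon_\nu .\tag*{$\Box$}
\]

\section{Proof of Theorem \ref{thm:rate}(b)}\label{sec:pflow}

Let $B,B'$ be independent Brownian motions, and let the noise be standard normal. Take $\rho\in[0,1)$ and a $C^1$ function $\varphi$ with $\varphi(0)=0$, $1/2\le\varphi'\le3/2$ and $\varphi(t)=t$ for $t\ge1$. Consider the model
\[
X=B,\qquad Y_t=\int_0^t\sqrt{\varphi'(s)}\,\big(\rho\,dB_s+\sqrt{1-\rho^2}\,dB'_s\big),\qquad S^i=\frac in,\qquad T^j=\varphi^{-1}\Big(\frac jn\Big).
\]
It belongs to $\mathcal P_n$. It belongs to $\mathcal P_n(\alpha)$ if $\varphi'$ is $\alpha$-H\"older with constant $L$. Its covariation is at least $\rho/\sqrt2$. When $\rho=0$ the covariation is zero, and the law $P_0$ of the data does not depend on $\varphi$. Write $\mathcal L_\varphi$ for the likelihood ratio with respect to $P_0$.

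\begin{lem}\label{lem:chi}
There are absolute constants $\rho_0,C_1>0$ such that, for $\rho\le\rho_0$ and any two such functions $\varphi,\psi$,
\[
E_0[\mathcal L_\varphi\mathcal L_\psi]\le\exp(C_1\rho^2\mathcal O),\qquad\mathcal O=\sqrt n\int_0^1e^{-\sqrt n|\varphi(s)-\psi(s)|/6}\,ds.
\]
\end{lem}

\begin{proof}
The observations $\mathsf X_0,\mathsf Y_0$ are independent of the others and have a fixed law, so we omit them. The vector $\sqrt n(\mathsf X_1,\mathsf X_2-\mathsf X_1,\dots,\mathsf X_n-\mathsf X_{n-1})$ has covariance $I+n\mathsf D$. Here $\mathsf D$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. The corresponding vector for $\mathsf Y$ has the same covariance. The cross covariance is $\rho U_\varphi$, where
\[
(U_\varphi)_{ij}=n\int_0^11_{\{\lceil nt\rceil=i,\ \lceil n\varphi(t)\rceil=j\}}\sqrt{\varphi'(t)}\,dt,\qquad\|U_\varphi\|\le1.
\]
Put $G=(I+n\mathsf D)^{-1}$, so that $\|G\|\le1$. After whitening, the covariance matrix of the data is $I+\mathsf K_\varphi$, where $\mathsf K_\varphi$ has zero diagonal blocks and upper right block $\rho G^{1/2}U_\varphi G^{1/2}$. A Gaussian integral gives
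\begin{equation}\label{eq:det}
\log E_0[\mathcal L_\varphi\mathcal L_\psi]=-\tfrac12\log\det(I-\mathsf K_\varphi\mathsf K_\psi)=\sum_{m\ge1}\frac{\rho^{2m}}m\tr\big[(GU_\varphi GU_\psi^*)^m\big].
\end{equation}

The entries of $G$ are nonnegative, because $I+n\mathsf D$ is strictly diagonally dominant with nonpositive off-diagonal entries. Let $r\in(0,1)$ solve $r+1/r=2+1/n$, so that $r\le e^{-1/(2\sqrt n)}$. The vector with entries $(r^{|i-j|}+r^{i+j-1})/\sqrt{1+4n}$, $1\le i\le n$, is mapped by $I+n\mathsf D$ to a vector that dominates the $j$th unit vector. So it dominates the $j$th column of $G$. Consequently
\[
0\le\mathsf G(s,t):=nG_{\lceil ns\rceil,\lceil nt\rceil}\le2\sqrt n\,e^{-\sqrt n|s-t|/2}.
\]
With indices taken cyclically, the $m$th trace in \eqref{eq:det} equals
\[
\int_{[0,1]^{2m}}\prod_{p=1}^m\mathsf G(s_p,t_p)\,\mathsf G(\varphi(t_p),\psi(s_{p+1}))\sqrt{\varphi'(t_p)\psi'(s_{p+1})}\,ds\,dt.
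\]

Let $\Sigma=\sum_p(|s_p-t_p|+|\varphi(t_p)-\psi(s_{p+1})|)$. Then $|\varphi(s_p)-\psi(s_{p+1})|\le3\Sigma/2$ for every $p$. If $s_p$ is the largest of $s_1,\dots,s_m$, monotonicity gives
\[
\varphi(s_{p-1})-\psi(s_p)\le\varphi(s_p)-\psi(s_p)\le\varphi(s_p)-\psi(s_{p+1}),
\]
so $|\varphi(s_p)-\psi(s_p)|\le3\Sigma/2$. Thus the integrand is at most
\[
(Cn)^me^{-\sqrt n\Sigma/4}\sum_pe^{-\sqrt n|\varphi(s_p)-\psi(s_p)|/6}.
\]
In the $p$th term, drop $|\varphi(t_{p-1})-\psi(s_p)|$ from $\Sigma$, and integrate in the order $t_{p-1},s_{p-1},\dots,s_{p+1},t_p$. Each of these $2m-1$ integrals contributes at most $C/\sqrt n$. Hence the trace is at most $mC^m\mathcal O$. Summing in \eqref{eq:det} proves the lemma.
\end{proof}

We now choose $\varphi$ at random. Let $\varpi(x)=(1-x^2)_+^2$, let the $\zeta_{mk}$ be independent and uniform on $[-1,1]$, and put
\[
\varphi(t)=t+\sum_{m\ge2}a_m2^{-m}\sum_{k=1}^{2^m-1}\zeta_{mk}\,\varpi(2^mt-k).
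\]
For $\mathcal P_n(\alpha)$ take $a_m=\varepsilon2^{-m\alpha}$. For $\mathcal P_n$ take $a_m=\varepsilon1_{\{2^m\le n\}}/\log n$. At each $t$ at most two terms of a given level are nonzero. Therefore $|\varphi'-1|\le4\sum a_m$ and $|\varphi'(t)-\varphi'(s)|\le C\sum a_m(1\wedge2^m|t-s|)$. For a small constant $\varepsilon$, every realization gives a model in the required class.

Let $\psi$ be an independent copy of $\varphi$. Let $\mathcal G_t$ be generated by the coefficients of $\varphi$ and $\psi$ with $(k-1)2^{-m}<t$. Both functions are $\mathcal G_t$-measurable on $[0,t]$. For $t<s<1$ put $d=(s-t)\wedge(1-s)$. Choose $m$ with $d/4<2^{-m}\le d/2$, and let $k$ be an integer nearest to $2^ms$. Then $\zeta_{mk}$ is independent of $\mathcal G_t$, and $\varpi(2^ms-k)\ge9/16$. Integrating over this one coefficient, we obtain
\[
E\big[\sqrt ne^{-\sqrt n|\varphi(s)-\psi(s)|/6}\,\big|\,\mathcal G_t\big]\le\sqrt n\wedge\frac C{a_md}.
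\]
The integral of the right side over $s\in(t,1)$ is at most $\varkappa$, where $\varkappa=Cn^{\alpha/(2+2\alpha)}$ in the first case and $\varkappa=C(\log n)^2$ in the second.

We apply Khasminskii's argument \cite{Kh59}. Write $\mathcal O^r$ as $r!$ times an integral over ordered times, and condition successively. This gives $E[\mathcal O^r]\le r!\,\varkappa^r$. Take $\rho^2=1/(2C_1\varkappa)$, which is at most $\rho_0^2$ for large $n$. Then $E[\exp(C_1\rho^2\mathcal O)]\le2$.

By Lemma \ref{lem:chi}, the mixture over $\varphi$ has $\chi^2$-divergence at most $1$ from $P_0$, and hence total variation distance at most $1/2$. The covariation is $0$ under $P_0$ and exceeds $2\rho/3$ under every component of the mixture. So any estimator errs by at least $\rho/3$ with probability at least $1/4$ in one of these models. The two values of $\varkappa$ give the two assertions.\hfill$\Box$

\section{Proof of Theorem \ref{thm:clt}}\label{sec:pfclt}

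Stable convergence and convergence in probability are preserved by equivalent changes of measure on $\Fz$. Only the time interval $[0,2]$ matters, so by Girsanov's theorem we may assume that $\mu=0$.

Next we localize the sampling. Stop $\lambda^X,\lambda^Y$ at time $2$, or earlier when their H\"older constant exceeds a fixed large bound. Let $\varsigma$ be the minimum of this time and the first time at which a deviation in [B2] exceeds $\sqrt n/\ell$. After $\varsigma$, let $X$ be sampled whenever $n\int_\varsigma^t\lambda^X_u\,du$ is a positive integer, and treat $Y$ likewise. This changes the data only on an event of arbitrarily small limiting probability. We may therefore assume that for large $n$, surely,
\begin{equation}\label{eq:reg}
|N^X_t-N^X_s-n\lambda^X_s(t-s)|\le2\sqrt n/\ell\qquad\text{whenever }0\le t-s\le n^{-1/2}\ell^7,
\end{equation}
and the same for $Y$. Put $\tau_k=S^{k\kappa_n}$.

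\subsection{Accuracy of the synchronization}

\begin{lem}\label{lem:track}
With probability tending to one, the following holds for all $k\ge K$ with $\tau_{k-D}\le1$. The synchronization produces $j_k$ from the prices recorded up to time $\tau_{k-D}$, and $|j_k-N^Y_{\tau_k}|\le Ck'\log\ell$.
\end{lem}

\begin{proof}
Define $g'_k,h'_l$ as in \eqref{eq:g}, with block length $k'$ and without the cutoff at time $1$. Let $q'_{kl}=\int g'_kh'_lc^{12}\,dt$. Put $t_m=S^{(m-1)Kk'}$, and define the true line by
\[
p^\circ_m(k)=\frac{N^Y_{t_m}}{k'}+\frac{\lambda^Y_{t_m}}{\lambda^X_{t_m}}\big(k-(m-1)K\big).
\]
The time from $t_m$ to $t_{m+R_0+3}$ is $O(n^{-1/2}\ell^6)$. So \eqref{eq:reg} gives
\begin{equation}\label{eq:line}
|N^Y_t/k'-p^\circ_m(N^X_t/k')|\le C\qquad\text{for }t_m\le t\le t_{m+R_0+3}.
\end{equation}
In particular, if $(m-1)K<k\le mK$ and $q'_{kl}\ne0$, then $|l-p^\circ_m(k)|\le C$.

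Lemma \ref{lem:dev} applies to $x',y'$ with $v=C\ell/\sqrt n$. By a union bound, with probability tending to one every summand of $\Xi$ with index at most $n^2$ is at most $Cv\ell$. A band involves at most $CK$ coordinates, and has at most $C\log\ell$ points in each row and column. Take $w=CKv\ell$ and $z=C\ell$, and sum over the polynomially many triples that define a band with $m\le n$ and $|u|\le n$. With probability tending to one, all these bands satisfy
\begin{equation}\label{eq:band}
\Big|\sum_{\mathcal D_m(p)}(x'_ky'_l-q'_{kl})\Big|\le Cn^{-1/2}\ell^{11/2}\log\ell=o(n^{-1/2}\ell^6).
\end{equation}
Fix $\chi>0$. We work on this event and on $\{\min_{[0,1]}|c^{12}|\ge\chi\}$, whose probability tends to one as $\chi\to0$.

We argue by induction over the stages that are carried out. Suppose that $|u_{m-1}-N^Y_{t_m}/k'|\le C\log\ell$, as is true for $m=1$. Rounding $p^\circ_m$ then gives a candidate whose band contains the whole support of $q'$ in the window $(m-1)K<k\le mK$. All these $q'_{kl}$ have the same sign. By \eqref{eq:band}, the band of the maximizer $p_m$ therefore misses only $o(n^{-1/2}\ell^6)$ of their total mass.

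By \eqref{eq:reg}, the first and the last quarter of the window each carry mass at least $\chi n^{-1/2}\ell^6/C$. So the band of $p_m$ meets the support of $q'$ in both quarters. Hence $|p_m-p^\circ_m|\le\log\ell+C$ at two points that are at least $K/3$ apart. Both functions are affine, so
\[
|p_m-p^\circ_m|\le C\log\ell\qquad\text{on }[(m-1)K,(m+R_0+2)K].
\]
The constant here does not depend on the one in the induction hypothesis. With \eqref{eq:line}, this closes the induction and proves the bound on $j_k$.

Stage $m$ uses blocks of $\mathsf X$ with index at most $mK$, and blocks of $\mathsf Y$ with index at most $N^Y_{t_m}/k'+3L^2K$. By \eqref{eq:line} and $R_0\ge4L^4$, they are complete at time $t_{m+R_0}$. This is at least $Kk'$ trades of $X$ before any $\tau_k$ for which $p_m$ is used. Since $Kk'>D\kappa_n$ for large $n$, the proof is complete.
\end{proof}

Let $\mathcal G_k$ be generated by $\Fz_{\tau_k}$ and the noise variables of the trades up to time $\tau_k$. Put
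\[
j^\circ_k=N^Y_{\tau_{k-D}}+\big\lfloor D\kappa_n\lambda^Y_{\tau_{k-D}}/\lambda^X_{\tau_{k-D}}\big\rfloor.
\]
By \eqref{eq:reg}, $|j_k^\circ-N^Y_{\tau_k}|\le Ck'$. Replace $j_k$ by $j^\circ_k$ unless $j_k$ is produced from the prices up to time $\tau_{k-D}\wedge1$ and $|j_k-j^\circ_k|\le\sqrt{n/\ell}$. By Lemma \ref{lem:track}, this changes the estimators with probability tending to zero. So we may assume that for all $k\ge K$,
\begin{equation}\label{eq:pred}
j_k\text{ is }\mathcal G_{k-D}\text{-measurable},\qquad|j_k-N^Y_{\tau_k}|\le2\sqrt{n/\ell}.
\end{equation}
We also define $z_k$ beyond time $1$, using the unobserved prices.

\subsection{Local Gaussian approximation}

Write $z_k=(\int g_k\,dX,\int h_k\,dY)^*+\text{noise}$, where the weights are now formed as in \eqref{eq:g} from the blocks of $z_k$, with no cutoff. Stochastic integrals are taken in the filtration enlarged by all the noise. By [B3] this enlargement preserves martingales and their brackets.

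Fix an integer $B$. Let $t=\tau_i$ with $K\le i\le C\sqrt n$, and let $i+2\le k\le i+B$. By \eqref{eq:reg} and \eqref{eq:pred}, both $g_k(s)$ and $h_k(s)$ are uniformly within $o(1)$ of the tent function
\begin{equation}\label{eq:tent}
\big(1-|\sqrt n(s-t)/\Delta_t-(k-i)|\big)_+ .
\end{equation}
Their supports lie within $o(n^{-1/2})$ of $[\tau_{k-1},\tau_{k+1}]$. In particular, weights whose indices differ by $3$ or more have disjoint supports. The blocks of $\mathsf Y$ have $\kappa_n(\lambda^Y_t/\lambda^X_t+o(1))$ elements.

Call a family of random variables \emph{negligible} if it tends to zero in $L^1$, uniformly in its index. We claim the following.
\begin{enumerate}
\item[(G)] Given $\mathcal G_i$, the moments of $n^{1/4}(z_{i+2},\dots,z_{i+B-2},Z_{\tau_{i+B}}-Z_t)$ of any fixed order are bounded. Up to negligible terms they are the moments of a centered Gaussian vector, in which the $z_k$ have autocovariances $\Gamma_0(t),\Gamma_1(t),0,0,\dots$
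\end{enumerate}
To see this, write $dZ=c^{1/2}\,d\mathsf W$ with a Brownian motion $\mathsf W$. Freeze $c$ at $t$, replace the weights by \eqref{eq:tent}, and replace $\tau_{i+B}$ by $t+B\Delta_t/\sqrt n$. By the Burkholder--Davis--Gundy inequality and the continuity and boundedness of $c$, the errors are $o(n^{-1/4})$ in every $L^p$, uniformly in $i$. The new integrals are conditionally Gaussian. The unit tent has squared norm $2/3$, and inner product $1/6$ with its unit shift. This gives the terms of \eqref{eq:Gamma} that contain $c$.

The noise part consists of means over disjoint blocks that are known at time $t$. Given $\mathcal G_i\vee\Fz$, the variables in these blocks are independent with their original laws. Their normalized means therefore have asymptotically Gaussian moments, and they give the terms of \eqref{eq:Gamma} that contain $\Upsilon$. This proves (G).

The variable $\sqrt nz_pz_{p+r}^*$, $r=0,1$, is $\mathcal G_{p+3}$-measurable. By (G), its mean given $\mathcal G_{p-2}$ is $\Gamma_r(\tau_{p-2})$ up to a negligible term. Averaging over $D\to\infty$ values of $p$ shows that $\widehat\Gamma_k-\Gamma(\tau_k)$ is negligible. Hence so are $W_{\widehat\Gamma_k}-W_{\Gamma(\tau_k)}$ and $v(\widehat\Gamma_k)-v(\Gamma(\tau_k))$. Since $\tau_{k+1}-\tau_k=n^{-1/2}(\Delta_{\tau_k}+o(1))$, a Riemann sum gives $\widehat V^\theta_n\to^pV_\theta$. Also $V_\theta>0$, because admissible weights are nonzero and $\Gamma_0+2\Gamma_1\cos\xi$ is positive definite.

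\subsection{Proof of part (a)}

Put $\overline R=R+2$. For $k\ge2K$ define
\[
\xi_k=\sqrt n\Big\{\sum_{|r|\le R}z_k^*W_{\widehat\Gamma_k}(r)z_{k+r}-\frac12\int(g_k+h_k)c^{12}\,dt\Big\}.
\]
The weights $W_{\widehat\Gamma_k}$ are bounded and $\mathcal G_{k-D}$-measurable, and $\xi_k$ is $\mathcal G_{k+\overline R}$-measurable. All terms that contain noise are centered given $\mathcal G_{k-\overline R}\vee\Fz$. Indeed, for $|r|\le2$ the matrix $\mathsf E$ pairs only different assets, and for $|r|\ge3$ the blocks are disjoint.

On the support of $g_k$ we have $\sum_{|r|\le2}h_{k+r}=1$, and symmetrically with $g$ and $h$ exchanged. So the subtracted integral is exactly the sum of the brackets of the signal products. By integration by parts, $E[\xi_k|\mathcal G_{k-\overline R}\vee\Fz]$ is a stochastic integral with respect to $Z$ over $(\tau_{k-\overline R},\tau_{k+\overline R}]$. In particular $E[\xi_k|\mathcal G_{k-\overline R}]=0$.

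The $\xi_k$ have bounded fourth moments, so $\max_{k\le C\sqrt n}|\xi_k|=O_p(n^{1/8})$. Thus we may add or remove a bounded number of terms at either end of the sum. The subtracted integrals add up to $[X,Y]_1+O(n^{-1/2}\ell^7)$. Hence
\[
n^{1/4}(\widehat C_n^\theta-[X,Y]_1)=n^{-1/4}\sum_{k\ge2K}\xi_k1_{\{\tau_{k-\overline R}\le1\}}+o_p(1).
\]

Fix $B>2\overline R$ and put $\mathcal H_m=\mathcal G_{mB}$. For $(m-1)B\ge2K$ let
\[
\eta_m=n^{-1/4}\,1_{\{\tau_{(m-1)B}\le1\}}\sum_{k=(m-1)B+\overline R}^{mB-\overline R}\xi_k,
\]
and let $\eta_m=0$ for smaller $m$. These are martingale differences for $(\mathcal H_m)$, and they vanish for $m>C\sqrt n$. Terms $\xi_k$ whose indices differ by at least $2\overline R$ are uncorrelated. So, apart from the end terms, the omitted terms have a sum with second moment at most $C/B$.

Let $v_B(t)$ be the variance of the sum of $B-2\overline R+1$ consecutive quadratic forms in the Gaussian model of (G), with weights $W_{\Gamma(t)}$. The formula for the variance of a Gaussian quadratic form and Parseval's identity give $v_B(t)/B\to v(\Gamma(t))$ uniformly as $B\to\infty$. Write $\partial_mU=U_{\tau_{mB}}-U_{\tau_{(m-1)B}}$. By (G), and because odd moments of a centered Gaussian vector vanish,
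\begin{gather}
\sum_mE[\eta_m^2|\mathcal H_{m-1}]\to^pV_{\theta,B}:=\int_0^1\frac{v_B(t)}{B\Delta_t}\,dt,\qquad\sum_mE[\eta_m^4]\to0,\label{eq:c1}\\
\sum_mE\big|E[\eta_m\partial_mZ|\mathcal H_{m-1}]\big|\to0.\label{eq:c2}
\end{gather}

The remaining step is the standard stable convergence argument of \cite{J97}. We give it because our filtration depends on $n$. For a martingale $U$ on $\mathcal B^{(0)}$ that is bounded in $L^2$, put $\Theta_n(U)=\sum_mE|E[\eta_m\partial_mU|\mathcal H_{m-1}]|$. The Schwarz inequality gives $\Theta_n(U)\le C\|U_\infty\|_2$.

If $U$ is orthogonal to $Z$, then $\Theta_n(U)=0$, because $E[\eta_m|\mathcal H_{m-1}\vee\Fz]$ is a stochastic integral with respect to $Z$. If $U$ is the integral of a bounded elementary process with respect to $Z$, we freeze the integrand at the times $\tau_{(m-1)B}$. This changes $U$ by $o(1)$ in $L^2$, and \eqref{eq:c2} gives $\Theta_n(U)\to0$. Sums of these two kinds of martingales are dense, so $\Theta_n(U)\to0$ for every $U$.

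Fix a real $u$. Let $\chi_m=E[e^{\mathrm iu\eta_m}|\mathcal H_{m-1}]$ and $\mathcal E_m=\prod_{m'\le m}e^{\mathrm iu\eta_{m'}}/\chi_{m'}$. Since $|\chi_m-1|\le Cn^{-1/2}$, the martingale $\mathcal E$ is bounded uniformly in $n$. Let $U_\infty$ be bounded and $\Fz$-measurable, and let $U_t=E[U_\infty|\Fz_t]$. Then $E[U_\infty|\mathcal H_m]=U_{\tau_{mB}}$, and
\[
\big|E[U_\infty(\mathcal E_\infty-1)]\big|=\Big|\sum_mE\big[\mathcal E_{m-1}\chi_m^{-1}e^{\mathrm iu\eta_m}\partial_mU\big]\Big|\le C\Theta_n(U)+C\Big(\sum_mE[\eta_m^4]\Big)^{1/2}\to0.
\]
By \eqref{eq:c1}, $\prod_m\chi_m\to^p\exp(-u^2V_{\theta,B}/2)$. Replacing $U_\infty$ by $U_\infty\exp(-u^2V_{\theta,B}/2)$, we obtain
\[
E\big[U_\infty e^{\mathrm iu\sum_m\eta_m}\big]\to E\big[U_\infty e^{-u^2V_{\theta,B}/2}\big].
\]
Letting $B\to\infty$ proves (a).

\subsection{Proof of part (b)}

Fix $t$ and drop it from the notation. Let $\mathsf k$ be a smooth, even, compactly supported function with values in the symmetric matrices, equal to $\mathsf E$ near $0$. Put $\widehat{\mathsf k}(x)=\int\mathsf k(y)\cos(xy)\,dy$. For small $\theta$ the weights $W(r)=\mathsf k(r\Delta)$ are admissible, and they vanish for $|r|>R$.

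Substitute $\xi=\Delta x$ in the definition of $v$. By Poisson summation, $\Delta\sum_rW(r)\cos(r\Delta x)$ converges to $\widehat{\mathsf k}(x)$, and it is bounded by $C(1+|x|)^{-4}$ for $|x|\le\pi/\Delta$. Also $\Delta^{-1}(\Gamma_0+2\Gamma_1\cos\Delta x)$ converges to $c+x^2\Upsilon^2$, and it is bounded by $C(1+x^2)$. Therefore $\Delta^{-1}v(\Gamma)$ is bounded uniformly in $t$ and in small $\theta$, and
\begin{equation}\label{eq:Q}
\limsup_{\theta\to0}\Delta^{-1}v(\Gamma)\le\frac1\pi\int_{\mathbb R}\tr\big[\{\widehat{\mathsf k}(x)(c+x^2\Upsilon^2)\}^2\big]dx.
\end{equation}
The right side is continuous in $\mathsf k$ for the Sobolev norm of $H^2(\mathbb R)$. The kernels above are dense among the even functions in $H^2(\mathbb R)$ with $\mathsf k(0)=\mathsf E$, since such functions have $\mathsf k'(0)=0$. So \eqref{eq:Q} holds for all of these functions.

Write $\Upsilon^{-1}c\Upsilon^{-1}=O\diag(m_1^2,m_2^2)O^*$ with $O$ orthogonal and $m_i>0$. Put $\widetilde{\mathsf E}=O^*\Upsilon\mathsf E\Upsilon O$, and define $\mathsf k$ by
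\[
\big(O^*\Upsilon\widehat{\mathsf k}(x)\Upsilon O\big)_{ij}=\frac{2m_im_j(m_i+m_j)}{(m_i^2+x^2)(m_j^2+x^2)}\,\widetilde{\mathsf E}_{ij}.
\]
We have $\int_{\mathbb R}\{(m_i^2+x^2)(m_j^2+x^2)\}^{-1}dx=\pi/\{m_im_j(m_i+m_j)\}$. Hence $\mathsf k(0)=\mathsf E$, and the right side of \eqref{eq:Q} equals
\[
4\sum_{i,j}\widetilde{\mathsf E}_{ij}^2\,m_im_j(m_i+m_j)=8\tr(\mathsf Ec\,\mathsf E\mathsf s)=2\big(c^{11}\mathsf s^{22}+c^{22}\mathsf s^{11}+2c^{12}\mathsf s^{12}\big).
\]
Integrating over $t$ and applying Fatou's lemma proves (b).\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem[A\"it-Sahalia et~al.(2010)]{AFX10} Y. A\"it-Sahalia, J. Fan and D. Xiu. High-frequency covariance estimates with noisy and asynchronous financial data. \emph{J. Amer. Statist. Assoc.} 105 (2010), 1504--1517.
\bibitem[Altmeyer and Bibinger(2015)]{AB15} R. Altmeyer and M. Bibinger. Functional stable limit theorems for quasi-efficient spectral covolatility estimators. \emph{Stochastic Process. Appl.} 125 (2015), 4556--4600.
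\bibitem[Arias-Castro et~al.(2008)]{ACHZ08} E. Arias-Castro, E. J. Cand\`es, H. Helgason and O. Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36 (2008), 1726--1757.
\bibitem[Bibinger et~al.(2014)]{BHMR14} M. Bibinger, N. Hautsch, P. Malec and M. Rei\ss. Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42 (2014), 1312--1346.
\bibitem[Birg\'e(2006)]{B06} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 273--325.
\bibitem[Chatterjee and Zeitouni(2018)]{CZ18} S. Chatterjee and O. Zeitouni. Thresholds for detecting an anomalous path from noisy environments. \emph{Ann. Appl. Probab.} 28 (2018), 2635--2663.
\bibitem[Christensen et~al.(2010)]{CKP10} K. Christensen, S. Kinnebrock and M. Podolskij. Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. \emph{J. Econometrics} 159 (2010), 116--133.
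\bibitem[Christensen et~al.(2013)]{CPV13} K. Christensen, M. Podolskij and M. Vetter. On covariation estimation for multivariate continuous It\^o semimartingales with noise in non-synchronous observation schemes. \emph{J. Multivariate Anal.} 120 (2013), 59--84.
\bibitem[Dorronsoro(1985)]{D85} J. R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.
\bibitem[Epps(1979)]{E79} T. W. Epps. Comovements in stock prices in the very short run. \emph{J. Amer. Statist. Assoc.} 74 (1979), 291--298.
\bibitem[Goldenshluger and Lepski(2011)]{GL11} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39 (2011), 1608--1632.
\bibitem[Hayashi and Yoshida(2005)]{HY05} T. Hayashi and N. Yoshida. On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11 (2005), 359--379.
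\bibitem[Hoffmann et~al.(2013)]{HRY13} M. Hoffmann, M. Rosenbaum and N. Yoshida. Estimation of the lead-lag parameter from non-synchronous data. \emph{Bernoulli} 19 (2013), 426--461.
\bibitem[Jacod(1997)]{J97} J. Jacod. On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655 (1997), 232--246.
\bibitem[Khasminskii(1959)]{Kh59} R. Z. Khasminskii. On positive solutions of the equation $Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959), 309--318.
\bibitem[Knight(1971)]{Kn71} F. B. Knight. A reduction of continuous square-integrable martingales to Brownian motion. \emph{Martingales}, Lecture Notes in Math. 190 (1971), 19--31.
\bibitem[Koike(2014)]{K14} Y. Koike. Limit theorems for the pre-averaged Hayashi--Yoshida estimator with random sampling. \emph{Stochastic Process. Appl.} 124 (2014), 2699--2753.
\bibitem[Koike(2014b)]{K17a} Y. Koike. Time endogeneity and an optimal weight function in pre-averaging covariance estimation. arXiv:1403.7889.
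\bibitem[Koike(2016)]{K17b} Y. Koike. On the asymptotic structure of Brownian motions with a small lead-lag effect. arXiv:1601.03614.
\bibitem[Koike(2021)]{K21} Y. Koike. Inference for time-varying lead--lag relationships from ultra-high-frequency data. \emph{Jpn. J. Stat. Data Sci.} 4 (2021), 643--696.
\bibitem[Mykland et~al.(2019)]{MZC19} P. A. Mykland, L. Zhang and D. Chen. The algebra of two scales estimation, and the S-TSRV: high frequency estimation that is robust to sampling times. \emph{J. Econometrics} 208 (2019), 101--119.
\bibitem[Revuz and Yor(1999)]{RY99} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem[Sakoe and Chiba(1978)]{SC78} H. Sakoe and S. Chiba. Dynamic programming algorithm optimization for spoken word recognition. \emph{IEEE Trans. Acoust. Speech Signal Process.} 26 (1978), 43--49.
\bibitem[Shiotani et~al.(2026)]{SHK26} T. Shiotani, T. Hayashi and Y. Koike. On lead-lag estimation of non-synchronously observed point processes. arXiv:2601.01871.
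\bibitem[Sornette and Zhou(2005)]{SZ05} D. Sornette and W.-X. Zhou. Non-parametric determination of real-time lag structure between two time series: the `optimal thermal causal path' method. \emph{Quant. Finance} 5 (2005), 577--591.
\bibitem[Varneskov(2016)]{V16} R. T. Varneskov. Flat-top realized kernel estimation of quadratic covariation with nonsynchronous and noisy asset prices. \emph{J. Bus. Econom. Statist.} 34 (2016), 1--22.
\end{thebibliography}

\end{document}
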